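\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\ee}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\title{Cheap Talk in Bilateral Trade of One Good:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    A seller with a private cost and a buyer with a private value talk for a while, and then the seller sets her terms for one good. Can the conversation change what either of them expects to earn?

    Tucker-Foltz and Zeckhauser proved that it cannot: every equilibrium is interim payoff-equivalent to one with uninformative messages. Their proof removes the rounds of communication one at a time, using a nested induction over buyer types in each round.

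    We give a short, self-contained proof of the full theorem that never examines a message. We keep only the probability with which each buyer type trades, and reproduce these probabilities with a posted price that assigns the trades to the sellers with the lowest costs. This cannot reduce expected profit. Nor can it raise it, since the seller could always have ignored the conversation. The resulting equalities show that the price is optimal for every seller type and preserves the payoff of every type of both players. The same proof covers simultaneous messages, public randomness, and mediators.
\end{abstract}

\section{Introduction}\label{secIntro}

A buyer can say whatever he likes before a seller names her price. If he persuades her that his value is low, she may offer a discount. If he is too persuasive, she may decide that he is not worth serving. The seller has a secret of her own, her cost, and can hint at it in return. With many rounds and mixed strategies, such conversations can be intricate. Do they ever matter?

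Tucker-Foltz and Zeckhauser~\cite{TZ} show that they can when there are several goods, and that they cannot when there is only one. The latter result, their Theorem~5.1, allows arbitrary finitely supported priors, any finite number of rounds, and mixed strategies. Its proof studies the last message that the buyer sends. A nested induction compares the price distributions that different messages induce and finds one message that is best for all buyer types. Monotonicity of prices in costs is then used to match up the seller's responses. Finally, the round is deleted, the new strategies are checked to be an equilibrium, and the argument is repeated.

Our aim is to show that one can skip the conversation altogether. It is enough to know how often each buyer type ends up trading.

\subsection{Outline of Contributions}\label{subContributions}

Section~\ref{secExample} runs the argument on a small example. Section~\ref{secLitReview} says where its ingredients come from, and Section~\ref{secModel} sets out the model.

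Section~\ref{secImpossibility} proves the theorem. The proof consists of one rearrangement lemma and one chain of inequalities whose two ends coincide. It has no induction over rounds or types, makes no reference to the posterior beliefs of the given equilibrium, and uses no virtual values. It also relies on no outside result. Even the optimality of posted prices among all menus is a special case of the lemma.

Section~\ref{secExtensions} records two further consequences of the same proof. The theorem holds for richer communication protocols, and talk leaves unchanged the probability of trade between each pair of types. Section~\ref{secDiscussion} concludes.

\section{An Example}\label{secExample}

Let the buyer's value be \$6 or \$10 and the seller's cost be \$0 or \$4, with all four combinations equally likely. Without communication, the low-cost seller posts \$6 and earns \$6, while the high-cost seller posts \$10 and earns \$3 on average. Expected profit is \$4.50. The seller can secure this much after any conversation, by not listening.

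Could some conversation lead the low-value buyer to trade with probability $\frac34$ and the high-value buyer to trade for sure? The low-value buyer would pay at most $\frac34 \times \$6 = \$4.50$ in expectation. The high-value buyer can imitate him, so he would pay at most $\$4.50 + \frac14 \times \$10 = \$7$. The cheapest way to serve the low-value buyer is to use the low-cost seller always and the high-cost seller half the time, at an expected cost of \$1. Serving the high-value buyer costs \$2. Profit is therefore at most
\[
\tfrac12(\$4.50 - \$1) + \tfrac12(\$7 - \$2) = \$4.25,
\]
so no such equilibrium exists.

The important point is that a silent seller attains all of these bounds at once. She lines up her types by cost, has the cheapest three quarters post \$6, and has the rest post \$10. (So the high-cost seller flips a coin.) Since a silent seller can never earn more than \$4.50, we knew without calculating that the bound could not exceed \$4.50.

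Now replace $\frac34$ by $\frac12$. The bound becomes exactly \$4.50, so in an equilibrium every estimate behind it must be tight. In particular, the two buyer types must pay exactly \$3 and \$8 in expectation, just as they do with the silent seller. This is how an argument about profit also determines the buyer's surplus.

\section{Relation to Previous Literature}\label{secLitReview}

The model and the theorem are due to Tucker-Foltz and Zeckhauser~\cite{TZ}, and theirs is the only earlier proof of the full statement that we know of. The ingredients of our proof are classical.

When the seller's cost is known, Myerson~\cite{Myerson} and Riley and Zeckhauser~\cite{RileyZeckhauser} show that a posted price is optimal. We borrow a standard device for proving this, which is to read a monotone allocation rule as the distribution function of a random price; see, for example, \cite{ManelliVincent07, HartNisan}.

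When the cost is private, the closest work is that of Yilankaya~\cite{Yilankaya}, building on Williams~\cite{Williams}. For continuous distributions with increasing virtual values, he shows that a take-it-or-leave-it offer remains optimal for an informed seller who chooses the mechanism. We take from this line of work the idea of trapping the seller's payoff between what each of her types can secure alone and what is achievable ex ante. For related results on informed principals, see Skreta~\cite{Skreta} and Mylovanov and Tr\"oger~\cite{MT08, MT14}. Myerson's ironing procedure~\cite{Myerson} can be used to remove regularity from the bound on profit, and we do not claim that bound as new. The bound alone does not give the theorem, however. When several prices are optimal, the buyer's payoff depends on how the seller chooses among them, and one must find a single way of choosing that is right for all buyer types. Along the ironing route, this calls for a further analysis of the cases of equality. In our proof, the price that establishes the bound is already the required equilibrium strategy.

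Replacing a mechanism by a monotone one with the same interim allocations is the theme of the equivalence theorems of Manelli and Vincent~\cite{ManelliVincent10} and Gershkov, Goeree, Kushnir, Moldovanu, and Shi~\cite{GGKMS}. We need much less than those theorems, because our replacement has to preserve only the buyer's interim allocation. It can therefore be written down explicitly, and the comparison of costs is the one-line argument of the Neyman--Pearson lemma~\cite{NeymanPearson}.

Finally, the theorem depends on the seller's power to make the last offer to a lone buyer. Cheap talk can matter before a double auction~\cite{FarrellGibbons, MatthewsPostlewaite}, and before an auction with several bidders that the seller may decline to hold~\cite{Yan}.

\section{Model and Solution Concept}\label{secModel}

We use the one-good model of~\cite{TZ}. Write $[n] := \{1, \dots, n\}$. The buyer privately observes his value $V$, which takes the values $0 \leq v^1 < \dots < v^n$. The seller privately observes her cost $C$, which takes finitely many nonnegative values. The two are independent, their distributions are common knowledge, and every type has positive probability.\footnote{We identify a type with its value or cost. Types that share a value or cost can copy one another, so they have the same equilibrium payoff and may be merged into one type that randomizes.} The \emph{$(M, R)$-cheap talk game} has three stages.
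\begin{enumerate}
    \item For $R$ rounds, the players alternate in announcing messages from $[M]$, with the buyer speaking last.
    \item The seller posts a finite menu of options $(x, p)$, each consisting of a probability of trade $x \in [0, 1]$ and a payment $p \in [0, \infty]$. To \emph{post the price $p$} is to offer only $(1, p)$. Posting $\infty$ is a refusal to sell.
    \item The buyer takes an option from the menu, or walks away with $(0, 0)$. If he takes $(x, p)$, he gets $Vx - p$ and the seller gets $p - Cx$.
\end{enumerate}
The case $R = 0$ is the \emph{no-communication game}. Everything below also holds if the seller is restricted to posting a price.

An \emph{equilibrium} is a mixed-strategy, subgame-perfect Bayes-Nash equilibrium in the sense used in~\cite{TZ}: strategies are sequentially rational and beliefs are consistent with Bayes' rule. In particular, the buyer takes a best option from every menu, including menus off the equilibrium path. We assume nothing about how he breaks ties. Two equilibria are \emph{interim payoff-equivalent} if each type of each player has the same expected payoff in both. A message is \emph{uninformative} if it leaves the listener's beliefs unchanged.

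An \emph{outcome} is a pair of bounded random variables $(X, T)$, jointly distributed with $(V, C)$, where $X \in [0, 1]$ is the allocation and $T$ is the payment. Write $\ee_i$ for expectation conditional on $V = v^i$, and let
\[
q_i := \ee_i[X], \qquad t_i := \ee_i[T], \qquad q_0 := t_0 := 0.
\]
We call the outcome \emph{incentive compatible} (for the buyer) if
\begin{equation}\label{equIC}
    v^i q_i - t_i \geq v^i q_j - t_j \qquad \text{for all } i \in [n] \text{ and } j \in \{0, 1, \dots, n\}.
\end{equation}
The option that the buyer takes in an equilibrium is an incentive compatible outcome. Indeed, type $i$ can follow the entire strategy of type $j$, including the final choice from the menu. Since $C$ is independent of $V$, this gives him expected allocation $q_j$ and expected payment $t_j$. The case $j = 0$ corresponds to walking away.

A \emph{pricing rule} is a random price $P \in \{v^1, \dots, v^n, \infty\}$ that the seller generates from her cost and private coin flips, so that $(C, P)$ is independent of $V$. Its outcome $(X', T')$ is $(1, P)$ if $P \leq V$ and $(0, 0)$ otherwise. Finally, the \emph{monopoly profit} at cost $c$ is
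\[
\pi^*(c) := \max_{p \in \{v^1, \dots, v^n, \infty\}} (p - c) \Pr[V \geq p],
\]
where the price $\infty$ earns zero. Conditioning on $(C, P)$ shows that every pricing rule satisfies
\begin{equation}\label{equCeiling}
    \ee[T' - CX'] \leq \ee[\pi^*(C)],
\end{equation}
with equality only if each seller type $c$ uses only prices that earn $\pi^*(c)$.

\section{The Impossibility Theorem for One Good}\label{secImpossibility}

\begin{theorem}[Tucker-Foltz and Zeckhauser~\cite{TZ}]\label{thmImpossibility}
    Let $M$ and $R$ be arbitrary. Every equilibrium of the $(M, R)$-cheap talk game with one good is interim payoff-equivalent to an equilibrium in which all messages are uninformative.
\end{theorem}

The key step is the construction from Section~\ref{secExample}. If buyer type $i$ trades with probability $q_i$, we have him trade with the cheapest $q_i$-fraction of sellers. These sets of sellers are nested, so one pricing rule does this for all $i$ simultaneously.

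\begin{lemma}\label{lemRearrange}
    For every incentive compatible outcome $(X, T)$, there is a pricing rule whose outcome $(X', T')$ satisfies, for all $i \in [n]$,
    \begin{enumerate}[(a)]
        \item\label{itmTrade} $\ee_i[X'] = \ee_i[X]$,
        \item\label{itmPay} $\ee_i[T'] \geq \ee_i[T]$,
        \item\label{itmCost} $\ee_i[CX'] \leq \ee_i[CX]$.
    \end{enumerate}
    In particular, $\ee[T - CX] \leq \ee[T' - CX']$.
\end{lemma}

\begin{proof}
    For $i \geq 2$, adding the constraints~\eqref{equIC} for $(i, i - 1)$ and $(i - 1, i)$ gives $(v^i - v^{i - 1})(q_i - q_{i - 1}) \geq 0$. Hence $0 = q_0 \leq q_1 \leq \dots \leq q_n \leq 1$.

    Let a seller of cost $c$ use fresh coin flips to draw a \emph{rank} $U$ uniformly from the interval $(\Pr[C < c], \Pr[C \leq c]]$. Then $U$ is uniform on $(0, 1]$ and independent of $V$, and $C = \gamma(U)$ for a nondecreasing function $\gamma$ on $[0, 1]$. She posts
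    \[
    P := \begin{cases} v^j & \text{if } q_{j - 1} < U \leq q_j, \\ \infty & \text{if } U > q_n. \end{cases}
    \]
    Buyer type $i$ buys exactly when $U \leq q_i$, which proves~(\ref{itmTrade}). The constraints~\eqref{equIC} for the pairs $(j, j - 1)$ give~(\ref{itmPay}):
    \[
    \ee_i[T'] = \sum_{j = 1}^i v^j (q_j - q_{j - 1}) \geq \sum_{j = 1}^i (t_j - t_{j - 1}) = t_i.
    \]
    For~(\ref{itmCost}), observe that when $V = v^i$,
    \begin{equation}\label{equSign}
        (C - \gamma(q_i))(X - X') \geq 0.
    \end{equation}
    Indeed, if $U \leq q_i$ then $X' = 1$ and both factors are nonpositive; otherwise $X' = 0$ and both are nonnegative. Apply $\ee_i$ to~\eqref{equSign}. The term involving $\gamma(q_i)$ vanishes by~(\ref{itmTrade}), and what remains is~(\ref{itmCost}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmImpossibility}]
    Fix an equilibrium. Let $(X, T)$ be its outcome and $\pi(c)$ the expected profit of seller type $c$. Let $P$ be the pricing rule given by Lemma~\ref{lemRearrange}, with outcome $(X', T')$.

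    \medskip\noindent\textbf{The seller can ignore the conversation.} We claim that $\pi(c) \geq \pi^*(c)$ for every type $c$. If $\pi^*(c) = 0$, she can refuse to sell. Otherwise $\pi^*(c)$ is attained at a finite price $p > c$, and she can post $p - \varepsilon > c$ no matter what has been said. Every buyer with $V \geq p$ strictly prefers to accept, and any other sale only adds to her profit. Thus $\pi(c) \geq (p - \varepsilon - c)\Pr[V \geq p]$, and we let $\varepsilon \downarrow 0$.

    \medskip\noindent\textbf{The pricing rule preserves all payoffs.} The claim, the lemma, and~\eqref{equCeiling} give, in that order,
    \begin{equation}\label{equChain}
        \ee[\pi^*(C)] \ \leq\ \ee[T - CX] \ \leq\ \ee[T' - CX'] \ \leq\ \ee[\pi^*(C)].
    \end{equation}
    So all three inequalities are equalities. Each is an average of inequalities for individual types, all of positive probability, so those are equalities too. The first equality says that $\pi(c) = \pi^*(c)$ for every $c$. The third says that every price that type $c$ uses under $P$ also earns $\pi^*(c)$. The second says that (\ref{itmPay}) and~(\ref{itmCost}) are tight for every $i$. Together with~(\ref{itmTrade}), this means that buyer type $i$ gets $v^i q_i - t_i$ under $P$, which is his equilibrium payoff.

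    \medskip\noindent\textbf{The pricing rule is played in an equilibrium.} Let both players choose every message uniformly at random, whatever their types and the history. Let the seller then post $P$, regardless of the messages. Let the buyer take a best option from any menu, breaking ties toward the largest $x$. The resulting outcome is $(X', T')$. Every sequence of messages has positive probability, and Bayes' rule keeps both beliefs at the priors throughout the conversation, so all messages are uninformative. After seeing the menu, the buyer updates by Bayes' rule if possible and keeps his prior otherwise; this belief does not affect his payoff from any option.

    The buyer's final choice is optimal by definition. Neither player can gain by changing a message, since messages do not affect the other player's behavior. Finally, suppose that seller type $c$ posts an arbitrary menu after any sequence of messages. The buyer's choices from it satisfy~\eqref{equIC}. Applying the lemma and~\eqref{equCeiling} with the constant cost $C = c$, we see that the menu earns at most $\pi^*(c)$, which is what she earns from $P$. So this is an equilibrium.
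\end{proof}

\section{Richer Communication and the Pattern of Trade}\label{secExtensions}

The model of~\cite{TZ} rules out simultaneous messages and public randomness. Our proof does not need these restrictions. By a \emph{communication protocol} we mean any finite first stage in which the players send messages and receive signals, publicly or privately, in turn or at once, and possibly through a randomizing mediator. We require only that the available messages do not depend on a player's type, and that signals depend on types only through the messages sent. The menu stage follows as before.

\begin{proposition}\label{proProtocols}
    For every equilibrium under any communication protocol, there is an interim payoff-equivalent equilibrium of the no-communication game in which each pair of types $(v^i, c)$ trades with the same probability.
\end{proposition}

\begin{proof}
    The proof of Theorem~\ref{thmImpossibility} used two facts about the given equilibrium: no buyer type gains by copying another type or walking away, and no seller type gains by posting a fixed price whatever she hears. Both hold under any protocol. So $P$ again preserves all interim payoffs, and the last step of that proof, with $R = 0$, makes it an equilibrium of the no-communication game.

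    Now fix $i$. Since~(\ref{itmCost}) is tight, the nonnegative quantity in~\eqref{equSign} has mean zero given $V = v^i$, so it vanishes almost surely. Hence $\ee_i[X - X' \mid C = c] = 0$ for every cost $c \neq \gamma(q_i)$. As $\ee_i[X - X'] = 0$, the same holds for the one remaining cost.
\end{proof}

\section{Discussion}\label{secDiscussion}

The proof shows what is special about one good. Incentive compatibility arranges the buyer's interim allocations in a chain, and the seller's types are ordered by cost. Matching the two orders produces a pricing rule that the seller could have used without talking. With several goods, neither order is available in general, and the examples of~\cite{TZ} show that the conclusion fails. It would be interesting to know for which multi-good instances some version of the matching survives. Whenever every incentive compatible outcome can be replaced by silently posted menus that keep the buyer's interim allocations, collect no less, and cost no more, the chain~\eqref{equChain} is the natural place to start.

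\end{document}
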